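\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\textwidth=\paperwidth \advance\textwidth by-2in
\calclayout
\def\A{\mathcal{A}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\HH{\mathbf{H}}
\def\Coker{\operatorname{Coker}}
\def\GL{\operatorname{GL}}
\def\PSL{\operatorname{PSL}}
\def\ncl#1{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Twisted Alexander invariants of a fixed branched cover]
{Fibred knots and twisted Alexander invariants of a fixed branched cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K14, 57M12}
\keywords{Fibred Knots, Twisted Alexander Invariants, Branched Covers}

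\begin{abstract}
Cha showed that the twisted Alexander polynomials associated to finite
representations of the cyclic branched covers of a fibred knot are
monic.  We prove that one branched cover, of degree independent of the
knot, suffices for the converse: for each $d\ge 12$, the polynomials
of the $d$-fold branched cover detect the fibredness and the genus of
every knot in the three sphere.  The main step is to show that the
guts of a minimal genus Seifert surface of a prime knot are
$\pi_1$-injective in this cover.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Let $K$ be a knot of genus $g$ in $S^3$.  Its Alexander polynomial has
degree at most $2g$.  If $K$ is fibred, the degree equals $2g$ and the
polynomial is \emph{monic}, meaning that both extreme coefficients are
$\pm1$.  These facts determine neither the genus nor the fibredness of
a general knot.  Building on work of Kirk and Livingston~\cite{KL},
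Cha~\cite{Cha} obtained a stronger obstruction from the $d$-fold
cyclic cover $M$ of $S^3$ branched along~$K$.  By a \emph{finite
representation} we mean a homomorphism $\rho\colon\pi_1(M)\to\GL(V)$
with finite image, where $V\ne0$ is a free abelian group of finite
rank.  It determines a twisted Alexander polynomial
$\Delta_K^\rho\in\Z[s,s^{-1}]$.  The main theorem of~\cite{Cha} shows
that if $K$ is fibred, then $\Delta_K^\rho$ is monic for every $d$ and
every finite representation~$\rho$.

Related obstructions and genus bounds were found by Goda, Kitano and
Morifuji~\cite{GKM} and by Friedl and Kim~\cite{FK}.  Friedl and
Vidussi then proved, in the wider setting of 3-manifolds, that twisted
Alexander polynomials detect fibredness~\cite{FV1}, that one of them
vanishes in the non-fibred case~\cite{FV2}, and that they detect the
genus~\cite{FV3}.  The finite groups for which vanishing occurs have
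been studied by Ishikawa, Morifuji and Suzuki~\cite{IMS}.  The
theorems of Friedl and Vidussi use arbitrary finite quotients of the
knot group.  Such a quotient gives a representation of $\pi_1(M)$ when
the order of the meridian in it divides~$d$.  Thus they yield a
converse of Cha's theorem in which $d$ depends on the knot.

We prove that $d$ can be chosen once for all knots.  Write $n$ for the
rank of $V$ and $n_0$ for the rank of the subgroup fixed by~$\rho$.
The degree of a Laurent polynomial is the difference between its
highest and lowest exponents.

\begin{thm}
\label{thm:main}
Let $d\ge12$, let $K$ be a knot of genus $g$, and let $p$ be a prime.
Then the fundamental group of the $d$-fold cyclic branched cover of
$K$ has a finite representation $\rho$ with the following properties:
\begin{enumerate}
\item $\Delta_K^\rho$ is nonzero and has degree $(2g-1)n+n_0$.
\item If $K$ is not fibred, the leading coefficient of $\Delta_K^\rho$
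is divisible by~$p$.
\end{enumerate}
\end{thm}

The degree in (1) is the largest possible, as we recall in
Section~\ref{sec:invariants}.  Hence Cha's obstruction is complete in
each single cover of degree at least twelve.

\begin{cor}
\label{cor:main}
Fix $d\ge12$, and let $M$ be the $d$-fold cyclic branched cover of a
knot $K$ of genus~$g$.
\begin{enumerate}
\item $K$ is fibred if and only if $\Delta_K^\rho$ is monic for the
regular representation $\rho$ of every finite quotient of~$\pi_1(M)$.
\item $2g-1$ is the maximum of $(\deg\Delta_K^\rho-n_0)/n$ over the
finite representations $\rho$ of $\pi_1(M)$ with $\Delta_K^\rho\ne0$.
\end{enumerate}
\end{cor}

The representation of the knot group induced by $\rho$ has twisted
Alexander polynomial $\Delta_K^\rho(t^d)$, by Shapiro's lemma.  So the
fibredness and the genus of every knot are already detected by the
finite quotients of its group in which the meridian has order
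dividing~$12$.  We do not know whether Theorem~\ref{thm:main} holds for
all knots when $2\le d\le11$; see Remark~\ref{rmk:small}.

The difficulty in fixing $d$ is that the fundamental group of the
exterior of a Seifert surface need not inject into~$\pi_1(M)$.  Product
discs may run through many consecutive copies of this exterior, and
the bounds on their length obtained by the method of Cooper and
Long~\cite{CL} depend on the genus.  In Section~\ref{sec:blocks} we cut
the exterior along annuli into product blocks and \emph{reduced
blocks}, the latter being a version of the guts of a sutured
manifold.  Only the reduced blocks affect the extreme coefficients.
Our main geometric result, proved in Section~\ref{sec:injectivity}, is
that they survive in~$M$.

\begin{thm}
\label{thm:injective}
Let $K$ be a prime non-fibred knot and let $Y$ be a reduced block in
the exterior of a minimal genus Seifert surface of~$K$.  If $d\ge12$,
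then each lift of $Y$ to $M$ is $\pi_1$-injective.
\end{thm}

The proof compares two estimates for a null-homotopy that meets the
branch set $e$ times and the lifts of the block $m$ times.  An index
count of the kind used in sutured manifold theory~\cite{Gabai,Sch}
gives $m<e$.  The area estimate behind the $6$-theorem of
Agol~\cite{Agol1} and Lackenby~\cite{Lac}, applied after the block has
been drilled out, gives $de\le6(e+m-1)$.

In Section~\ref{sec:nonfibred} we deduce Theorem~\ref{thm:main}, using
theorems of Herrmann~\cite{Her} and Kielak~\cite{Kie}.  The uses made
there of subgroup separability and of characters of finite index
subgroups are ideas from \cite{FV2} and~\cite{FV3}, respectively.

\section{Twisted Alexander invariants}
\label{sec:invariants}

We first fix notation.  Let $E$ be the exterior of $K$, let
$T=\partial E$, and let $\mu\in\pi_1(T)$ be the meridian.  Let
$N\subset M$ be the $d$-fold cyclic cover of $E$, and put
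$\Pi=\pi_1(M)$.  Then $\Pi=\pi_1(N)/\ncl{\mu^d}$.  The normal closure
is the same in $\pi_1(N)$ as in $\pi_1(E)$, since
$\pi_1(E)=\pi_1(N)\langle\mu\rangle$.  Linking number with $K$ defines
a surjection $\pi_1(N)\to\langle s\rangle$ sending $\mu^d$ to~$s$.  Put
$\Lambda=\Z[s,s^{-1}]$.  Given a finite representation $\rho$, the
group $\pi_1(N)$ acts diagonally on $\Lambda\otimes V$, on the right.
Following~\cite{Cha}, the twisted Alexander module is
$A_K^\rho=H_1(N;\Lambda\otimes V)$, and $\Delta_K^\rho$ is its order,
that is, the greatest common divisor of its zeroth Fitting ideal.  It
is defined up to units of~$\Lambda$.

Let $F\subset E$ be a Seifert surface of genus $g$, and let $X$ be the
closure of the complement of a collar $F\times[-1,1]$.  Denote the two
copies of $F$ in $\partial X$ by $F_-$ and $F_+$, so that $\mu$ runs
through $X$ from $F_-$ to~$F_+$.  Cutting $N$ along one lift of $F$
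gives a manifold
$$
U=X_1\cup\dots\cup X_d,
$$
a stack of $d$ copies of $X$, whose bottom and top we again call $F_-$
and~$F_+$.  Since $\chi(U)=\chi(F)$, it is obtained from a collar of
$F_-$ by attaching equal numbers of 1-handles and 2-handles.  Thus
$C_*(U,F_-;\Z[\Pi])$ is given by one square matrix $B$ over~$\Z[\Pi]$.
We put
$$
\delta(\rho)=|\det\rho(B)|.
$$
This is the order of $H_1(U,F_-;V)$ if that group is finite, and is
zero otherwise.

The following computation is of a standard kind (compare~\cite{FK}),
and holds for all~$d$.

\begin{lem}
\label{lem:degree}
If $\Delta_K^\rho\ne0$, then $\deg\Delta_K^\rho\le(2g-1)n+n_0$.  If
$\delta(\rho)\ne0$, then $\Delta_K^\rho$ is nonzero, equality holds,
and the leading coefficient is $\pm\delta(\rho)$.
\end{lem}

\begin{proof}
The manifold $N$ is homotopy equivalent to the 2-complex of a
presentation
$$
\langle x,a_1,\dots,a_{2g},b_1,\dots,b_k\mid
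xa_jx^{-1}w_j^{-1}\ (1\le j\le2g),\ r_1,\dots,r_k\rangle.
$$
Here $x=\mu^d$, the $a_j$ form a basis of $\pi_1(F_-)$, the $b_i$ and
$r_i$ come from the handles of $U$, and $w_j$ is a word in the $a$'s
and $b$'s representing the copy of $a_j$ in~$F_+$.  Since $\rho(x)=1$,
the twisted chain complex of $N$ relative to the circle $x$ is given
by
$$
\Theta=\begin{bmatrix}
sI-\rho(\partial w/\partial a)&-\rho(\partial w/\partial b)\\
\rho(\partial r/\partial a)&\rho(B)
\end{bmatrix}.
$$
The homology sequence of this pair is
$$
0\to A_K^\rho\to\Coker\Theta\to V\to H_0(\Pi;V)\to0,
$$
where $s$ acts trivially on the last two terms.  The kernel of
$V\to H_0(\Pi;V)$ is free abelian of rank $n-n_0$.  Orders are
multiplicative, so up to units
\begin{equation}
\label{eq:theta}
\det\Theta=(s-1)^{n-n_0}\Delta_K^\rho.
\end{equation}

Now $\det\Theta$ is a polynomial in $s$ of degree at most $2gn$, and
the coefficient of $s^{2gn}$ is $\det\rho(B)$.  Setting $s=0$ in
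$\Theta$ gives, up to signs, the boundary matrix of the pair $(U,F_+)$.
If $\delta(\rho)\ne0$, then $H_*(U,F_-;V\otimes\Q)=0$.  A rational
representation of a finite group is self-dual, so
$H_*(U,F_+;V\otimes\Q)=0$ by Poincar\'e duality.  Hence the constant
term of $\det\Theta$ is nonzero as well.
\end{proof}

\section{Blocks and branched covers}
\label{sec:blocks}

In this section and the next, $K$ is prime and not fibred, and
$d\ge12$.

A \emph{vertical annulus} is a properly embedded $\pi_1$-injective
annulus in $X$ joining the interior of $F_-$ to the interior of~$F_+$.
Let $\A$ be a finite disjoint union of vertical annuli, possibly empty.
A \emph{block} is a component $Y$ of $X$ cut along~$\A$.  Its boundary
consists of subsurfaces $R_\pm$ of $F_\pm$ and of \emph{side annuli},
which are copies of components of $\A$ or of $T\cap X$.  The block is
irreducible and has infinite fundamental group.  Both $Y$ and the
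components of $R_\pm$ are $\pi_1$-injective in $E$, and no component
of $R_\pm$ is a disc.  Since $F_-\cup\A$ deformation retracts to $F_-$,
excision gives
\begin{equation}
\label{eq:blocks}
H_*(X,F_-)\cong\bigoplus_Y H_*(Y,R_-)
\end{equation}
for every local coefficient system on~$X$.

We call $Y$ a \emph{product block} if
$(Y,R_-,R_+)\cong(R_-\times[0,1],R_-\times0,R_-\times1)$.  Such a block
contributes nothing to~\eqref{eq:blocks}.  We call $Y$ \emph{reduced}
if no compressing disc for $\partial Y$ in $Y$ meets the side annuli
in exactly two spanning arcs.

\begin{lem}
\label{lem:blocks}
The surfaces $F$ and $\A$ can be chosen so that every block is a
product or is reduced, and every component of every $R_-$ lies in a
JSJ piece of~$E$.
\end{lem}

\begin{proof}
Choose a minimal genus surface $F$ meeting the JSJ tori in as few
curves as possible.  These curves are essential in $F$ and in the
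tori.  Suppose an annulus between consecutive curves on a torus met
the same side of $F$ at both ends.  Surgery along it preserves the
Euler characteristic and creates no spheres.  After discarding closed
components we would get a Seifert surface of no larger genus with
fewer curves.  Therefore each torus that meets $F$ is cut into
vertical annuli.  We start with these as~$\A$.

Suppose that a block $Y$ is neither a product nor reduced, and let $D$
be a compressing disc as in the definition.  A regular neighbourhood
of $D$ and of the side annuli it meets is the product of a pair of
pants with an interval.  Its frontier annuli are $\pi_1$-injective.
Indeed, otherwise one of them cuts off a copy of $D^2\times[0,1]$.
Then $\partial D$ is inessential if $D$ meets one side annulus, and $Y$
is a product if $D$ meets two.  Add the frontier annuli to~$\A$.  This
creates a new product block with $\chi(R_-)=-1$, so the process stops
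after at most $2g-1$ steps.
\end{proof}

\begin{lem}
\label{lem:loop}
Let $Y$ be a reduced block.  If a loop in $\partial Y$ crosses the
cores of the side annuli at most twice and is null-homotopic in $Y$,
then it is null-homotopic in~$\partial Y$.
\end{lem}

\begin{proof}
Shrink the side annuli to their cores, so that
$\partial Y=R_+\cup R_-$.  We may assume that the loop is
$\alpha\beta$, with $\alpha$ a path in $R_+$ and $\beta$ a path
in~$R_-$.  The double of $Y$ along $R_+$ has incompressible boundary,
by an outermost arc argument and the assumption that $Y$ is reduced.
The double of $\beta$ is null-homotopic in this manifold, and hence in
its boundary, which is the double of~$R_-$.  So $\beta$ is homotopic in
$R_-$ into $\partial R_-$, relative to its endpoints.  The loop can
therefore be pushed into $R_+$, which is $\pi_1$-injective.
\end{proof}

We also need some properties of~$\Pi$.  RFRS stands for the condition
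``residually finite rationally solvable'' of~\cite{Agol2}.  It will be
used only as a hypothesis of Kielak's theorem.

\begin{lem}
\label{lem:geometry}
\begin{enumerate}
\item $\pi_1(T)\cap\ncl{\mu^d}=\langle\mu^d\rangle$.
\item If $N'\subset N$ is a component of the preimage of a JSJ piece
of $E$, then every finitely generated subgroup of the image of
$\pi_1(N')$ in $\Pi$ is separable in~$\Pi$.
\item $\Pi$ is infinite and virtually RFRS.
\end{enumerate}
\end{lem}

\begin{proof}
We use the description of the JSJ pieces of a knot exterior
in~\cite{Bud}.  Since $K$ is prime and is not a torus knot, the piece
$E_0$ containing $T$ is hyperbolic or a cable space.  Let
$M_0\subset M$ be the union of its preimage and the solid torus around
the branch set.

If $E_0$ is hyperbolic, then $\mu$ has length at least $1$ on the
maximal cusp at $T$, by Shimizu's lemma~\cite{Shi}.  So $M_0$ is a
filling along a slope of length at least $d>2\pi$.  By the
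$2\pi$-theorem~\cite{BH}, its interior has a complete negatively curved
metric of finite volume in which the branch set is a geodesic.  By
geometrization $M_0$ is hyperbolic.  If $E_0$ is a cable space, its
Seifert fibre meets $\mu$ once.  Then $M_0$ is Seifert fibred, the
branch set is a fibre, and the base covers a disc with two cone
points, of orders $d$ and $q\ge2$.

In either case $M_0$ is irreducible with incompressible boundary, and
the branch set has infinite order in $\pi_1(M_0)\subset\Pi$.  This
proves~(1).  It also shows that $M$ is irreducible and that the
preimages of the JSJ tori of $E$ are incompressible and cut $M$ into
hyperbolic and Seifert fibred manifolds.  Each of these therefore lies
in a JSJ piece of~$M$.

The fundamental group of a JSJ piece of $M$ is closed in the profinite
topology of $\Pi$, and $\Pi$ induces its full profinite
topology~\cite[Theorem~A]{WZ}.  Its finitely generated subgroups are
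separable in it, by \cite{Scott} in the Seifert fibred case and
\cite{Agol3,Wise} in the hyperbolic case (see also~\cite{AFW}).  This
proves~(2).

A knot whose JSJ pieces are all Seifert fibred arises from the unknot
by cabling and connected sum, and so is fibred.  Thus $E$ has a
hyperbolic piece, and so does~$M$.  Hence $\Pi$ is virtually
special~\cite{Agol3,PW}, and therefore virtually RFRS~\cite{Agol2}.
\end{proof}

\section{Injectivity of reduced blocks}
\label{sec:injectivity}

This section contains the proof of Theorem~\ref{thm:injective}.  Fix a
reduced block~$Y$.  We must show that $\pi_1(Y)\cap\ncl{\mu^d}$ is
trivial.  Let $Y^\circ\subset E$ be obtained from $Y$ by removing an
open collar of $\partial Y$, and let $W$ be the closure of $E-Y^\circ$.

A \emph{diagram of type $(e,m)$} is a map $f\colon Q\to W$, where $Q$
is a disc with $e+m$ holes, such that:
\begin{enumerate}
\item[(a)] the outer circle maps to a loop in $\partial Y^\circ$ that
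is not null-homotopic in~$Y^\circ$;
\item[(b)] $e$ of the other boundary circles, the \emph{$T$-circles},
map to loops in $T$ representing nonzero powers of~$\mu^d$;
\item[(c)] the remaining $m$ circles, the \emph{$Y$-circles}, map to
loops in $\partial Y^\circ$ that are null-homotopic in~$Y^\circ$.
\end{enumerate}
Capping off the $Y$-circles expresses a nontrivial element of
$\pi_1(Y)$ as a product of $e$ conjugates of powers of $\mu^d$
in~$\pi_1(E)$.  In particular $e\ge1$.  Our first estimate is a
converse.

\begin{lem}
\label{lem:index}
If a nontrivial element of $\pi_1(Y)$ is a product of $e_0$ conjugates
of powers of $\mu^d$ in $\pi_1(E)$, then there is a diagram of type
$(e,m)$ with $m<e\le e_0$.
\end{lem}

\begin{proof}
There is a map $f\colon P\to E$, where $P\subset\R^2$ is a disc with at
most $e_0$ holes, that sends the outer circle to an essential loop in
the interior of $Y$ and the other boundary circles to nonzero powers
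of $\mu^d$ in~$T$.  We arrange that the latter cross $\partial F$
monotonically.  None of the changes below increases the number of
holes.

Make $f$ transverse to $F$ and put $C=f^{-1}(F)$.  If a circle of $C$
maps to a null-homotopic loop in $F$, we remove it by redefining $f$
on the disc that it bounds in the plane, filling any holes in this
disc, and pushing off~$F$.  So we may assume that all circles of $C$
map to essential loops, and that
$f^{-1}(F\times[-1,1])=C\times[-1,1]$.  Next homotope the images of
$C\times\{-1\}$ and $C\times\{1\}$ within the two copies of $F$,
independently and relative to their endpoints, so that each component
meets $\partial\A$ transversely in as few points as possible.  Finally
make $f$ transverse to $\A$, and remove as before the circles of
$f^{-1}(\A)$ that map to null-homotopic loops.

Call the components of $f^{-1}(X)$ cut along $f^{-1}(\A)$
\emph{faces}.  Each face maps to a block.  For each face mapping to $Y$,
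take its boundary components other than the outermost one in the
plane, and push them slightly into the face.  At least one of the
resulting circles is essential in $Y$, because the outer circle of $P$
is.  Choose one that is innermost in the plane among the essential
ones, and discard everything outside it.  The circles inside it are
null-homotopic in~$Y$.  Cap them off by discs mapping to the interior
of $Y$, discarding what they enclosed.  These operations only delete
whole components of $C$ and of $f^{-1}(\A)$.  Now the outer face is an
annulus, and every other face mapping to $Y$ is a disc.  Let $e$ be the
number of remaining holes.

A \emph{vertical side} of a face $\Sigma$ is an arc in its boundary
which is a copy of an arc of $f^{-1}(\A)$, or is a component of the
intersection of $f^{-1}(X)$ with the boundary of a hole.  Let
$v(\Sigma)$ be the number of vertical sides, and put
$$
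\iota(\Sigma)=\tfrac12v(\Sigma)-\chi(\Sigma).
$$
Let $a$ be the total number of arcs in $C$ and $f^{-1}(\A)$.  Then
$\sum v(\Sigma)=2a$ and $\sum\chi(\Sigma)=\chi(P)+a$, so
\begin{equation}
\label{eq:index}
\sum_\Sigma\iota(\Sigma)=-\chi(P)=e-1.
\end{equation}

We claim that every term is nonnegative.  Otherwise some face is a
disc with $v\le1$.  The case $v=0$ is impossible, since all circles of
$C$ and $f^{-1}(\A)$ are essential in~$E$.  If $v=1$, the rest of the
boundary of the face is a path $\beta$ in one of $F_\pm$, say in~$F_+$.
The vertical side then has both ends in~$F_+$.  So it is not on the
boundary of a hole, and it maps to a component of $\A$, in which it is
homotopic into~$F_+$.  As $F_+$ is $\pi_1$-injective, $\beta$ is
homotopic in $F_+$ into $\partial\A$, relative to its endpoints.  This
contradicts the minimality of the intersection with $\partial\A$, and
proves the claim.

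Consider a disc face mapping to~$Y$.  If $v\le3$, its boundary is
homotopic in $\partial Y$ to a loop crossing the cores of the side
annuli at most three times.  The number of crossings is even, so by
Lemma~\ref{lem:loop} we can redefine $f$ to map this face into
$\partial Y$.  Let $m$ be the number of the other disc faces mapping
to~$Y$.  They have $\iota\ge1$, so $m\le e-1$ by~\eqref{eq:index}.
Remove a central disc from each of them.  Redefine $f$ on the resulting
annuli, and on the outer face, so that it runs straight across the
collar from $\partial Y$ to~$\partial Y^\circ$.  The result is a
diagram of type~$(e,m)$.
\end{proof}

Call a diagram \emph{minimal} if its type is least in the
lexicographic order.  A properly embedded arc in a surface is
\emph{essential} if it does not cut off a disc.  A path in a 3-manifold
with ends on the boundary is \emph{essential} if it is not homotopic
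into the boundary relative to its endpoints.  The next two proofs
adapt those of \cite[Lemma~3.1 and Theorem~5.1]{Agol1}.

\begin{lem}
\label{lem:essential}
A minimal diagram $f\colon Q\to W$ sends every essential embedded arc
to an essential path.
\end{lem}

\begin{proof}
Suppose that the image of an essential arc $\alpha$ is inessential.
Homotope $f$ so that $\alpha$ maps into $\partial W$, and cut $Q$
along~$\alpha$.  In each case below we get a diagram with fewer holes
in which neither $e$ nor $m$ has increased.  A circle representing
the trivial element of $\pi_1(T)$ is always to be capped off.

Suppose that $\alpha$ joins different circles, so that they merge.
Two $T$-circles merge to a power of $\mu^d$, and two $Y$-circles merge
to a $Y$-circle.  A $Y$-circle and the outer circle merge to a new
outer circle.  No other combination is possible.

Suppose that $\alpha$ joins a circle to itself.  Then it cuts $Q$ into
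surfaces $Q_1$ and $Q_2$, neither a disc, with new boundary circles
$\beta_1$ and~$\beta_2$.  If the circle was the outer one, some
$\beta_i$ is essential in $Y^\circ$, and we take~$Q_i$.  Otherwise let
$Q_1$ contain the outer circle.  If the circle was a $Y$-circle, then
$\beta_1$ and $\beta_2$ are both trivial or both essential
in~$Y^\circ$.  We take $Q_1$ in the first case, and $Q_2$ with outer
circle $\beta_2$ in the second.  If it was a $T$-circle, then $Q_2$
shows that $\beta_2\in\ncl{\mu^d}$.  By Lemma~\ref{lem:geometry}(1),
$\beta_2$ is a power of~$\mu^d$.  Hence so is $\beta_1$, and we
take~$Q_1$.
\end{proof}

\begin{lem}
\label{lem:area}
The type of a minimal diagram satisfies $de\le6(e+m-1)$.
\end{lem}

\begin{proof}
\emph{Step 1: doubling.}
The manifold $W$ is assembled from a collar of $\partial Y$, the other
blocks and $F\times[-1,1]$, by gluing first along $\A$ and then along
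$F_\pm$.  These surfaces are $\pi_1$-injective in $E$, and so in each
piece.  Hence $\partial Y^\circ$ is $\pi_1$-injective in~$W$.  Also $W$
is irreducible, as no ball in $E$ contains~$Y^\circ$.  Let
$DW=W\cup\bar W$ be the double along $\partial Y^\circ$.  It is
irreducible, with incompressible boundary $T\cup\bar T$.  Its universal
cover is a tree of copies of the universal covers of $W$ and $\bar W$,
glued along planes that cover $\partial Y^\circ$.  We call these
planes walls.

Double $Q$ along its outer circle and its $Y$-circles, and denote the
doubled map again by $f\colon DQ\to DW$.  The surface $DQ$ has $2e$
boundary circles, and $-\chi(DQ)=2(e+m-1)$.  An essential arc in $DQ$
can be isotoped to a union of essential arcs in $Q$ and its mirror
image.  By Lemma~\ref{lem:essential}, a lift of its image never leaves
a copy of the universal cover of $W$ or $\bar W$ through the plane by
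which it entered.  So its ends are on different boundary planes.  Thus
\begin{equation}
\label{eq:essential}
\text{$f\colon DQ\to DW$ sends essential embedded arcs to essential
paths.}
\end{equation}

\emph{Step 2: horoballs.}
We claim that $\mu$ preserves only one boundary plane of the universal
cover of~$DW$.  Loops in $\partial Y^\circ$ have linking number zero
with $K$, so $\mu$ preserves no wall of its own copy of the universal
cover of~$W$.  A second invariant plane would therefore lie in the same
copy.  It would give an essential singular annulus in $W$ bounded by
two meridians, and hence an embedded one by the annulus
theorem~\cite{CF}.  Since $K$ is prime, this annulus is parallel into
$T$ across a solid torus in $E$ with core~$\mu$.  As the annulus is
essential in $W$, the solid torus contains~$Y^\circ$.  Linking number
then shows that $\pi_1(Y)$ is trivial, a contradiction.

Let $J$ be a JSJ piece of $DW$ containing $T$ or~$\bar T$.  It has at
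least two boundary tori, and it is hyperbolic or Seifert fibred.  In
the second case the claim shows that $J$ is not a thickened torus, so
its base orbifold is hyperbolic, and that the meridian is not a fibre.
Let $\theta\colon\pi_1(J)\to\PSL_2(\C)$ be the holonomy of a complete
finite volume hyperbolic structure on the interior of $J$ or of its
base, where we regard isometries of $\HH^2$ as orientation preserving
isometries of~$\HH^3$.  In both cases $\theta$ has discrete image, and
the boundary planes of the universal cover of $J$ correspond
bijectively and equivariantly to the parabolic fixed points.  Each
meridian maps to a nontrivial parabolic element.

At each fixed point that belongs to $T$ or $\bar T$, take the horoball
on whose boundary the corresponding meridian translates by
distance~$1$.  These horoballs have disjoint interiors.  To see this,
normalize two of the meridians to be $z\mapsto z+1$ and
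$z\mapsto z/(cz+1)$.  Their horoballs have height $1$ and diameter
$1/|c|$, and $|c|\ge1$ by Shimizu's lemma~\cite{Shi}.  At the other
fixed points choose any equivariant family of horoballs.

\emph{Step 3: the area estimate.}
Homotope $f$ so that the preimage of the JSJ tori of $DW$ consists of
circles that do not bound discs in $DQ$, and cut $DQ$ along them.  All
pieces have $\chi\le0$.  Let $S$ be a piece containing $k\ge1$ circles
of $\partial DQ$, and call these circles \emph{marked}.  It maps to a
piece $J$ as in Step~2.  We will show that
\begin{equation}
\label{eq:six}
dk\le-6\chi(S).
\end{equation}
Summing over the pieces then gives $2de\le12(e+m-1)$, as required.

An essential arc of $S$ with both ends marked is essential in $DQ$.
An arc with just one marked end maps to a path between different
components of~$\partial J$.  By~\eqref{eq:essential}, every essential
arc with a marked end therefore maps to an essential path in~$J$.  In
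particular $S$ is not an annulus, since a nonzero power of a meridian
fixes only one point at infinity.  So $\chi(S)<0$.

Choose an ideal triangulation of the interior of $S$ in which every
edge has a marked end.  Each ideal vertex $w$ of the universal cover
determines a parabolic fixed point, with its horoball $\mathcal H_w$,
and the vertices of a triangle determine distinct points.  Mapping the
triangles to geodesic ideal triangles defines an equivariant map
$\tilde f$ to $\HH^3$ and a hyperbolic metric on the interior of~$S$.
The metric is complete, because the horoballs are equivariant, and
$\tilde f\colon\HH^2\to\HH^3$ does not increase distances.

For a marked vertex $w$, let $\mathcal H_w(r)$ be the horoball at depth
$r$ in~$\mathcal H_w$.  For large $r$, its intersections with the
triangles at $w$ form a horodisc $D_w(r)\subset\HH^2$, and these
horodiscs are disjoint.  The boundary of the corresponding cusp of $S$
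has length at least $d\exp(-r)$, because its holonomy is a nonzero
power of the $d$-th power of a meridian.  Define $D_w(r)$ for all
$r\ge0$ by expanding at unit speed.  Then
$\tilde f(D_w(r))\subset\mathcal H_w(r)$.

Suppose that, as $r$ decreases, two horodiscs $D_w(r)$ and $D_{w'}(r)$
are the first to touch, at some $r>0$.  The geodesic from $w$ to $w'$
then projects to an embedded essential arc in~$S$.  The image of the
point of tangency is interior to both $\mathcal H_w$ and
$\mathcal H_{w'}$, so these horoballs are equal.  Thus the arc maps to
an inessential path, which is impossible.

Hence the interiors of the horodiscs $D_w(0)$ project to $k$ disjoint
embedded cusps.  The area of each equals the length of its boundary,
which is at least~$d$.  By B\"or\"oczky's packing bound~\cite{Bor},
disjoint cusps occupy at most the fraction $3/\pi$ of the area
$-2\pi\chi(S)$.  This is~\eqref{eq:six}.
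\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
If $\pi_1(Y)\cap\ncl{\mu^d}$ is nontrivial, then diagrams exist by
Lemma~\ref{lem:index}.  Let $(e,m)$ be the type of a minimal one.
Applying Lemma~\ref{lem:index} again, with $e_0=e$, shows that
$m\le e-1$.  Now Lemma~\ref{lem:area} gives
$$
de\le6(e+m-1)\le12(e-1),
$$
contrary to $d\ge12$.
\end{proof}

\section{Non-fibred knots}
\label{sec:nonfibred}

We now construct the representations of Theorem~\ref{thm:main}.  We
use the following two results, of which the second is stated in the
special case of a chain complex with two terms.

\begin{thm}[Herrmann {\cite[Theorem~1.1]{Her}}]
\label{thm:herrmann}
If $F$ is a minimal genus Seifert surface of a nontrivial knot, then
all $\ell^2$-Betti numbers of $(X,F_-)$ with respect to $\pi_1(X)$
vanish.
\end{thm}

\begin{thm}[Kielak {\cite[Theorem~5.2]{Kie}}]
\label{thm:kielak}
Let $G$ be a nontrivial finitely generated RFRS group, and let
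$C_2\to C_1$ be an $\ell^2$-acyclic complex of finitely generated free
$\Q[G]$-modules.  Then there are a finite index subgroup $H$ of $G$ and
a surjection $\psi\colon H\to\Z$ such that the complex, regarded over
$\Q[H]$, becomes acyclic over the Novikov completion of $\Q[H]$ with
respect to~$\psi$.
\end{thm}

(Kielak obtains a nonempty open set of classes in $H^1(H;\R)$; we have
chosen a nonzero rational one and rescaled it.)

\begin{lem}
\label{lem:matrix}
Suppose that $K$ is prime and not fibred and that $d\ge12$.  Choose $F$
and $\A$ as in Lemma~\ref{lem:blocks}.
\begin{enumerate}
\item All $\ell^2$-Betti numbers of $(U,F_-)$ with respect to $\Pi$
vanish.
\item $H_1(U,F_-;\Q[G])\ne0$ for some finite quotient $G$ of~$\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $\ell^2$-Betti numbers of $(Y,R_-)$ are the same with respect
to all groups into which $\pi_1(Y)$ injects
\cite[Theorem~1.35(10)]{Lueck}.  They vanish with respect to
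$\pi_1(X)$, by Theorem~\ref{thm:herrmann} and~\eqref{eq:blocks}.  By
Theorem~\ref{thm:injective} they vanish with respect to $\Pi$ for every
lift of a reduced block, and for product blocks they vanish trivially.
By~\eqref{eq:blocks}, each $X_i$ is $\ell^2$-acyclic over $\Pi$
relative to its bottom surface.  The exact sequences of the filtration
of $U$ by the $X_1\cup\dots\cup X_i$ give~(1).

(2) Suppose that in every block $R_-$ is connected and
$\pi_1(R_-)\to\pi_1(Y)$ is onto.  Then \eqref{eq:blocks} gives
$H_1(X,F_-;\Z[\pi_1(X)])=0$, so $\pi_1(F_-)\to\pi_1(X)$ is an
isomorphism.  Hence $X$ is a product \cite[Theorem~10.2]{Hem} and $K$ is
fibred.  So there is a block $Y$ for which the supposition fails.  It
is not a product, and hence is reduced.  Lift it to~$X_d$.

If $R_-$ is disconnected, let $G$ be trivial.  Otherwise the image of
$\pi_1(R_-)$ in $\Pi$ is a proper subgroup of the image of $\pi_1(Y)$,
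by Theorem~\ref{thm:injective}, and it is separable in $\Pi$ by
Lemma~\ref{lem:geometry}(2).  Let $G$ be a finite quotient in which the
two images are still different.  In either case
$$
\dim H_0(R_-;\Q[G])>\dim H_0(Y;\Q[G]),
$$
so $H_1(Y,R_-;\Q[G])\ne0$.  By~\eqref{eq:blocks} and excision,
$H_1(U,X_1\cup\dots\cup X_{d-1};\Q[G])\ne0$.  This group is a quotient
of $H_1(U,F_-;\Q[G])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:degree}, it is enough to find a minimal genus
surface $F$ and a finite representation $\rho$ such that
$\delta(\rho)$ is nonzero, and is divisible by $p$ if $K$ is not
fibred.  For a fibred knot, take the fibre and the trivial
representation.

Suppose that $K$ is prime and not fibred, and let $F$ and $G$ be as in
Lemma~\ref{lem:matrix}.  The RFRS condition passes to subgroups, and
$\ell^2$-acyclicity is preserved by restriction to subgroups of finite
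index.  By Lemmas \ref{lem:geometry}(3) and~\ref{lem:matrix}(1), we may
therefore apply Theorem~\ref{thm:kielak} to $C_*(U,F_-;\Q[\Pi])$ over
an RFRS subgroup of finite index in the kernel of $\Pi\to G$.  Let
$\psi\colon H\to\Z$ be the resulting surjection.

Let $\gamma\in H$ act on $\Z[u,u^{-1}]$ by $u^{\psi(\gamma)}$.  The
right $\Pi$-module $\Z[u,u^{-1}]\otimes_{\Z[H]}\Z[\Pi]$ is free of
finite rank over $\Z[u,u^{-1}]$.  Let $h(u)$ be the determinant of $B$
in this representation.  The map $\gamma\mapsto u^{\psi(\gamma)}$
extends to a ring homomorphism from the Novikov completion to
$\Q((u))$, so
$$
h(u)\ne0.
$$
At $u=1$ we get the permutation representation on the cosets of~$H$.
Over $\Q$ it contains $\Q[G]$ as a summand, so
Lemma~\ref{lem:matrix}(2) gives
$$
h(1)=0.
$$
Choose a root of unity $\zeta\ne1$ of $p$-power order with
$h(\zeta)\ne0$, and let $\rho$ be the representation on
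$V=\Z[\zeta]\otimes_{\Z[H]}\Z[\Pi]$ obtained by setting $u=\zeta$.  It
has finite image, and $\delta(\rho)$ is the absolute value of the norm
of $h(\zeta)$ from $\Q(\zeta)$ to~$\Q$.  This is nonzero.  It is
divisible by $p$, because $1-\zeta$ divides $h(\zeta)$ and has
norm~$p$.

Finally, let $K$ be a connected sum of prime knots $K_1,\dots,K_r$.
Choose $F_i$ and $\rho_i\colon\Pi_i\to\GL(V_i)$ for each summand as
above.  The boundary connected sum $F$ of the $F_i$ has minimal genus,
and $\Pi=\Pi_1*\dots*\Pi_r$.  Let $\Pi$ act on
$V=V_1\otimes\dots\otimes V_r$ through $\Pi_1\times\dots\times\Pi_r$.
Product discs cut $U$ into the corresponding manifolds for the $K_i$,
and $V$ restricts on $\Pi_i$ to a sum of copies of~$V_i$.  By excision,
as in~\eqref{eq:blocks}, $\delta(\rho)$ is a product of positive powers
of all the $\delta(\rho_i)$.  So it is nonzero.  If $K$ is not fibred,
then some $K_i$ is not fibred, and $p$ divides~$\delta(\rho)$.
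\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (2) follows from Theorem~\ref{thm:main}(1) and
Lemma~\ref{lem:degree}.  The ``only if'' half of (1) is Cha's theorem.
Conversely, let $K$ be non-fibred, let $\rho$ be given by
Theorem~\ref{thm:main}, and let $G$ be its image.  Then $V\otimes\Q$ is
a summand of a sum of copies of $\Q[G]$.  The integral polynomial
$\det\Theta$ depends only on the rational representation and is
multiplicative under direct sums.  So $\det\Theta$ for $\rho$ divides
a power of $\det\Theta$ for $\Z[G]$ in~$\Z[s]$.  By~\eqref{eq:theta},
the twisted Alexander polynomial of $\Z[G]$ is not monic.
\end{proof}

\begin{remark}
\label{rmk:small}
The natural statement would be Theorem~\ref{thm:main} for all $d\ge2$,
and we have neither a proof nor a counterexample for $d\le11$.  We do
not claim that the constant in Theorem~\ref{thm:injective} is optimal,
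but that theorem is false for $d=2$.  Indeed, a non-fibred 2-bridge
knot has a reduced block, whose fundamental group is infinite, while
its double branched cover is a lens space.
\end{remark}

\begin{remark}
Cha's theorem also asserts that $A_K^\rho$ is $\Lambda$-torsion when
$K$ is fibred.  By~\cite{FV2}, this weaker property characterizes
fibred knots if it is required for all $d$ and all~$\rho$.  Our
argument does not decide whether it does so for one fixed large~$d$.
\end{remark}

\end{document}
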